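\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\TT}{\mathrm{T}}
\newcommand{\Dir}{\mathsf{D}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Performance Limits of Array Localization in Ambient Noise:\\ Nearly Quadratic Gain Without Superdirectivity}
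\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The accuracy of array localization is limited both by receiver noise and by ambient noise that arrives from all directions. This paper determines how much of the latter can be removed by the choice of array geometry. For $N$ isotropic antennas in the plane or in space, and a receiver-to-ambient noise ratio $\eta\ge N^{-1+\epsilon}$, we construct arrays whose Fisher information is asymptotically the same as if the ambient noise were absent. Correspondingly, the largest gain of $N$ antennas with loss factor $\eta$ is $(1+o(1))N/\eta$ in this range, whereas linear arrays have gain $O(N\ln(1/\eta))$. The arrays are generated by totally real number fields. With positive, nearly uniform weights and spacing at least a quarter wavelength, they have directivity $N^{2-\epsilon}$. This nearly reaches Uzkov's value $N^2$ in space, which linear arrays approach only with extremely small losses, and it far exceeds the corresponding value $2N-1$ in the plane. Conversely, we show that positive weights give directivity $O(N^{2.05})$ for every geometry, and that every array loses a fixed fraction of its information when $\eta=o(N^{-1.05})$.
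\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{ntenna} arrays serve localization in two ways: they measure the angle of arrival, and they raise the signal-to-noise ratio (SNR) available for ranging. Han, Shen, Zhang, Win and Meng \cite{han}, building on \cite{shen}, quantified both effects through the equivalent Fisher information matrix (EFIM) and asked which array geometry is best. The noise in their model is independent across antennas. The distance information is then proportional to the number $N$ of antennas, and the geometry affects only the direction information.

In sonar, in acoustics and in low-noise radio, much of the noise instead reaches the array as waves from all directions. The factor $N$ is then replaced by a quantity proportional to the \emph{array gain}, which depends strongly on the geometry. The same gain describes a transmitting array with ohmic loss \cite{ivrlac,pizzo} or random excitation errors \cite{gilbert}. Finding the limit of localization in ambient noise therefore leads to a classical question: how large can the gain of $N$ antennas be?

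Conventional arrays have gain of order $N$. Uzkov \cite{uzkov} showed that a lossless linear array approaches the gain $N^2$ as its spacing tends to zero. For noise confined to a plane the corresponding value is $2N-1$ \cite{elko}. Other geometries were considered by Weston \cite{weston} and Parsons \cite{parsons}. Such \emph{superdirective} arrays rely on the cancellation of very large weights of alternating sign, and so they are extremely sensitive. The tradeoff between directivity and sensitivity has been studied since \cite{gilbert}; see \cite{cox,ivrlac,marzetta} and the review \cite{krasnok}. Recently, Pizzo and Lozano \cite{pizzo} obtained quadratic gain for uniform linear arrays under losses that decay at least exponentially in $N$, and Xu \emph{et al.} \cite{xu} optimized the positions of movable antennas for directivity. We know of no earlier geometry with gain $N^{1+c}$, $c>0$, under losses that are only polynomially small.

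In this paper we optimize over all geometries and find that nearly quadratic gain needs no superdirectivity. Let $\eta$ be the ratio of receiver noise to ambient noise, or equivalently the loss factor. The contributions are the following.
\begin{itemize}
\item We determine the limit of localization in ambient noise. For $\eta\ge N^{-1+\epsilon}$, a suitable array retains a fraction $1-o(1)$ of the information that it would have with receiver noise alone. For $\eta=o(N^{-1.05})$ no array does so.
\item We construct arrays with positive, nearly uniform weights, directivity $N^{2-\epsilon}$, and sidelobes below every power of $N$. It follows that the maximum gain is asymptotic to $N/\eta$ for $\eta\ge N^{-1+\epsilon}$, and that gain $N^{2-o(1)}$ survives a loss factor $1/N$.
\item We prove that positive weights give directivity $O(N^{2.05})$, whatever the positions of the antennas.
\end{itemize}

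The construction borrows from Pohoata \cite{pohoata} the idea of avoiding a parabola through the positivity of the trace form of a totally real field, with the field norm giving quantitative separation. There it is applied to point-line configurations; number fields also give counterexamples in Fourier restriction theory \cite{cairo}. Here we realize this avoidance by an exponential sum with few terms, and iterate it across scales to pass from the paraboloid to the sphere. The converse uses a positive test function, as in Delsarte's method and the theory of van der Corput sets \cite{kamae}, together with a standard equilibrium argument \cite{landkof}.

Section~\ref{sec:model} sets up the model. Section~\ref{sec:acc} gives the limits on localization accuracy, and Section~\ref{sec:geo} the geometric results behind them. Section~\ref{sec:con} concludes, and the appendices contain the proofs.

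\emph{Notation:} The dimension is $d\in\{2,3\}$, and $n=d-1$. We write $\sigma$ for the uniform probability measure on the unit sphere of $\mathbb R^d$, $\be_l$ for the coordinate vectors, and $\bx=(\bx',x_d)$ with $\bx'\in\mathbb R^n$. Further, $e(t)=\exp(2\pi\ii t)$; $\langle t\rangle$ is the distance from $t$ to $\mathbb Z$; $\|\cdot\|$ and $\|\cdot\|_1$ are the Euclidean and $\ell^1$ norms; and $\mathbf A\succeq\mathbf B$ means that $\mathbf A-\mathbf B$ is positive semidefinite. We write $x\lesssim y$ for $x=O(y)$, and $x\asymp y$ if also $y\lesssim x$. Implied constants and the terms $o(1)$, taken as $N\to\infty$, may depend on $d$, on $\epsilon$ and on the number of anchors, but not on $\eta$.

\section{System Model}\label{sec:model}
\subsection{Signal and Noise}
An agent at $\mathbf p$ carries $N$ isotropic antennas. Their positions $\bx_1,\dots,\bx_N\in\mathbb R^d$ are measured in carrier wavelengths from the centroid of the array. A far-field anchor in line of sight lies in the unit direction $\bv$. At frequency $f=\kappa f_{\rm c}$, the response of the array to a wave from direction $\bu$ is $\ba_\kappa(\bu)=(e(\kappa\,\bx_k\cdot\bu))_{k=1}^N$. The received spectrum has mean
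\begin{equation}\label{eq:mean}
\mathbf m(f)=\alpha\exp(\ii\vartheta)\,S_0(f-f_{\rm c})\,e(-f\tau)\,\ba_\kappa(\bv),
\end{equation}
where $\tau$ is the propagation delay, and the amplitude $\alpha$ and initial phase $\vartheta$ are unknown. The baseband spectrum $S_0$ is known. As in \cite{han}, we take its mean frequency to be zero and denote its effective bandwidth by $\beta$.

The noise is Gaussian, with spectral density matrix
\begin{equation}
N_0\big(\bI+\eta^{-1}\bC_\kappa\big),\qquad \bC_\kappa=\int\ba_\kappa(\bu)\ba_\kappa(\bu)^\HH\,d\sigma(\bu).
\end{equation}
The first term is receiver noise and the second is isotropic ambient noise. The white-noise model of \cite{han} corresponds to $\eta=\infty$.

\begin{definition}[Directivity and Gain]
For weights $\bw\in\mathbb C^N$ with $\sum_kw_k=1$, the array factor and the directivity are
\begin{equation}
F(\bxi)=\sum_{k=1}^Nw_ke(\bx_k\cdot\bxi),\qquad
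\Dir_\kappa(\bw)=\Big(\int|F(\kappa(\bu-\bv))|^2\,d\sigma(\bu)\Big)^{-1}.
\end{equation}
The gain of the array is
\begin{equation}\label{eq:gain}
G_\kappa=\max_{\bw}\frac1{\Dir_\kappa(\bw)^{-1}+\eta\|\bw\|^2}=\ba_\kappa(\bv)^\HH(\bC_\kappa+\eta\bI)^{-1}\ba_\kappa(\bv).
\end{equation}
We denote by $G^\star(N,\eta)$ the supremum of $G_1$ over all arrays with at most $N$ antennas.
\end{definition}

Positive weights describe ordinary delay-and-sum beamforming with a taper. Since $\|\bw\|^2\ge1/N$, we always have $G_\kappa\le N/\eta$.

\subsection{Location Estimation and Error Bounds}
The parameter $\bm\theta$ consists of $\mathbf p$, $\alpha$, $\vartheta$ and, if it is unknown, the orientation of the array. The noise covariance does not depend on $\bm\theta$, so the Fisher information matrix (FIM) is
\begin{equation}\label{eq:fim}
\bJ_\eta=\frac2{N_0}\Re\int\Big(\frac{\partial\mathbf m}{\partial\bm\theta^\TT}\Big)^{\HH}(\bI+\eta^{-1}\bC_\kappa)^{-1}\frac{\partial\mathbf m}{\partial\bm\theta^\TT}\,df\ \preceq\ \bJ_\infty .
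\end{equation}
The EFIM $\bJ_{{\rm e},\eta}$ is its Schur complement onto $\mathbf p$, and the squared position error bound (SPEB) is $\operatorname{tr}\bJ_{{\rm e},\eta}^{-1}$ \cite{shen}. The quadratic form of the EFIM is the minimum of that of the FIM over increments of the other parameters.

Suppose that the orientation is known. Let $c$ be the propagation speed, $\mathsf{SNR}=\alpha^2N_0^{-1}\int|S_0|^2$ and $\lambda=8\pi^2\mathsf{SNR}/c^2$. Without ambient noise, the EFIM is a distance term $\lambda N\beta^2\bv\bv^\TT$ plus a positive semidefinite direction term supported on $\bv^\perp$; cf.\ \cite{han}. The two decouple because $\sum_k\bx_k$ has no component perpendicular to $\bv$. In ambient noise, move $\mathbf p$ along $\bv$ and let $\vartheta$ cancel the change in carrier phase. Then \eqref{eq:fim} bounds the \emph{distance information} by
\begin{equation}\label{eq:range}
\bv^\TT\bJ_{{\rm e},\eta}\bv\le\lambda\beta^2\sup_\kappa\eta G_\kappa\le\lambda N\beta^2 .
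\end{equation}

\section{Localization Accuracy in Ambient Noise}\label{sec:acc}
\subsection{Case with Unconstrained Geometry}
The first theorem says that the bound $\bJ_\eta\preceq\bJ_\infty$ can be attained asymptotically, even if the ambient noise is almost $N$ times stronger than the receiver noise.

\begin{theorem}[Attainable Information]\label{th:fim}
Fix $0<\epsilon<1$ and $\bv$. For all large $N$ there is an array of $N'=(1-o(1))N\le N$ antennas, pairwise at least a quarter wavelength apart, such that
\begin{equation}
(1-o(1))\,\bJ_\infty\preceq\bJ_\eta\preceq\bJ_\infty
\end{equation}
uniformly over $\eta\ge N^{-1+\epsilon}$ and over signals supported in $|f/f_{\rm c}-1|\le N^{-\epsilon}$. The same holds for the EFIM.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:fim}.
\end{IEEEproof}

The orientation may be known or unknown. In either case the SPEB of this array, when finite, is asymptotically the one that it has without ambient noise. With known orientation its distance information is $(1-o(1))\lambda N\beta^2$, which by \eqref{eq:range} is asymptotically the largest possible over all geometries.

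\begin{corollary}[Several Anchors]
Consider a fixed number $N_{\rm b}$ of anchors, observed on independent channels, with directions $\bv_j$ and intensities $\lambda_j$. Let the orientation be known, and let $\eta$ and the signal be as in Theorem~\ref{th:fim}. Then some array of at most $N$ antennas has
\begin{equation}
\bJ_{{\rm e},\eta}\succeq(1-o(1))\frac N{N_{\rm b}}\beta^2\sum_{j=1}^{N_{\rm b}}\lambda_j\bv_j\bv_j^\TT .
\end{equation}
\end{corollary}
\begin{IEEEproof}
Apply Theorem~\ref{th:fim} with $\epsilon/2$ and $\lfloor N/N_{\rm b}\rfloor$ to each $\bv_j$. Translate the $j$th subarray along $\bv_j$ until the subarrays are far apart. Such a translation preserves the decoupling of distance and direction. For anchor $j$ keep only the $j$th subarray, which cannot increase the FIM, and add the resulting EFIMs. The choice of reference point for the whole array is immaterial here, since the orientation is known.
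\end{IEEEproof}

\subsection{Case with Very Weak Receiver Noise}
The range of $\eta$ in Theorem~\ref{th:fim} is close to the largest possible. The next theorem places no restriction on the geometry or on the processing.

\begin{theorem}[Unavoidable Information Loss]\label{th:loss}
There is a constant $\delta>0$ with the following property. If $0<\eta\le\delta N^{-1.05}$, then every array of $N$ antennas has $G_\kappa\le(1-\delta)N/\eta$ for all $\kappa$. Its distance information is therefore at most $(1-\delta)\lambda N\beta^2$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:conv}.
\end{IEEEproof}

\subsection{Case with Linear Arrays}
Linear arrays, superdirective or not, fall far short of Theorem~\ref{th:fim}.

\begin{proposition}[Linear Arrays]\label{pr:lin}
If the antennas are collinear, with arbitrary spacings, and $0<\eta<1$, then $G_\kappa\le N(4+\pi\ln(1/\eta))$.
\end{proposition}
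\begin{IEEEproof}
See Appendix~\ref{app:lin}.
\end{IEEEproof}

For example, at $\eta=10^{-3}$ every linear array retains less than $2.6\%$ of the distance information $\lambda N\beta^2$. The arrays of Theorem~\ref{th:fim} retain a fraction that tends to $100\%$.

\section{Geometric Properties in Localization}\label{sec:geo}
\subsection{Arrays with Nearly Quadratic Directivity}
Theorem~\ref{th:fim} rests on the following arrays, whose beam occupies a fraction of about $N^{-2}$ of all directions.

\begin{theorem}[Pencil-Beam Arrays]\label{th:beam}
Fix $0<\epsilon<1$ and $\bv$. For all large $N$ there is an array of $N'=(1-o(1))N\le N$ antennas, with pairwise distances between $1/4$ and $N^{4/n}$, and there are weights $0<w_k\le(1+o(1))/N$ with sum $1$, such that
\begin{equation}\label{eq:beam}
|F(\kappa(\bu-\bv))|\le N^{-\log_2N}
\end{equation}
for all unit vectors $\bu$ with $\|\bu-\bv\|\ge N^{-(2-\epsilon)/n}$ and all $\kappa$ with $|\kappa-1|\le N^{-\epsilon}$. For these $\kappa$, $\Dir_\kappa(\bw)\ge N^{2-\epsilon}$.
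\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:beam}.
\end{IEEEproof}

\begin{corollary}[Maximum Gain]\label{co:gain}
For each $\epsilon>0$, uniformly over $\eta\ge N^{-1+\epsilon}$,
\begin{equation}
G^\star(N,\eta)=(1+o(1))\,N/\eta .
\end{equation}
Moreover, $G^\star(N,\eta)\ge N^{2-o(1)}$ for $0\le\eta\le1/N$.
\end{corollary}
\begin{IEEEproof}
The weights of Theorem~\ref{th:beam} satisfy $\|\bw\|^2\le\max_kw_k$. Inserting them in \eqref{eq:gain}, with $\epsilon/2$ in place of $\epsilon$, gives $1/G^\star\le N^{-2+\epsilon/2}+(1+o(1))\eta/N$. Both claims follow, since $G^\star\le N/\eta$ and $\epsilon$ is arbitrary.
\end{IEEEproof}

These results have several consequences.
\begin{itemize}
\item In the plane, the superdirective value $2N-1$ is not a limit on directivity. Ordinary beamforming exceeds it by a factor $N^{1-o(1)}$, with a beamwidth of $N^{-2+o(1)}$ and no grating lobes.
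\item Independent zero-mean relative errors of variance $\eta$ in the weights add $\eta\|\bw\|^2$ to the mean power pattern \cite{gilbert}. Directivity $N^{2-o(1)}$ therefore tolerates errors of size $N^{-1/2}$. Since $\|\bw\|^2\ge1/N$, no array with this directivity tolerates polynomially larger errors.
\item The array has to be pointed. Every array satisfies $\int G_\kappa\,d\sigma(\bv)=\operatorname{tr}\{\bC_\kappa(\bC_\kappa+\eta\bI)^{-1}\}\le N$, so a gain much larger than $N$ is possible in only a small set of directions.
\end{itemize}

\subsection{Limit on the Directivity}
The exponent $2$ in Theorem~\ref{th:beam} cannot be raised by more than $0.05$ without weights that cancel.

\begin{theorem}[Directivity Without Cancellation]\label{th:conv}
There are constants $\delta_0>0$ and $C_0$ such that $\Dir_\kappa(\bw)\le C_0N^{2.05}$ for every array of $N$ antennas and all weights with $\sum_kw_k=1$ and $\|\bw\|_1\le1+\delta_0$. In particular this holds for all nonnegative weights.
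\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:conv}.
\end{IEEEproof}

\subsection{An Example}
A cubic lattice already shows how arithmetic produces superlinear directivity. Let $d=3$, $\bv=\be_3$, $\kappa=1$ and $s=2^m$, and put
\begin{equation}\label{eq:dir}
U_Q(t)=\frac1Q\sum_{j=0}^{Q-1}e(jt),\qquad\text{so that}\quad|U_Q(t)|\le\frac1{2Q\langle t\rangle}.
\end{equation}
The array factor $F(\bxi)=\prod_{l=1}^3U_{16s}(s\xi_l)^{4m}$ has positive weights on $N\le(64ms)^3$ points of $s\mathbb Z^3$. We have $|F(\bu-\bv)|\le s^{-4}$ unless $s\bu$ is within $1/(9s)$ of an integer vector. Such a vector has squared length exactly $4^m$, and repeated reduction modulo $4$ shows that it is one of the six vectors $\pm s\be_l$. Thus only six lobes, of width $O(s^{-2})$, meet the sphere, and the directivity is $\gtrsim s^4\gtrsim N^{4/3}/\ln^4N$.

Appendix~\ref{app:con} replaces the integers by the integers of a number field of large degree, and the congruence by the positivity of the trace.

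\section{Conclusion}\label{sec:con}
We have shown that the geometry of an array can remove isotropic ambient noise from the localization problem at asymptotically no cost, provided that $\eta\ge N^{-1+\epsilon}$, and that it cannot do so when $\eta=o(N^{-1.05})$. In the first range the maximum gain of $N$ antennas is asymptotic to $N/\eta$. It is attained by delay-and-sum beamforming, with directivity approaching $N^2$.

These are limits of the far-field model with isotropic elements, not practical designs. The arrays have polynomially large aperture, and $N$ must be very large when $\epsilon$ is small. Two questions are left open: whether $2.05$ can be replaced by $2+o(1)$ in Theorem~\ref{th:conv}, and whether a nearly quadratic bound also holds for strongly cancelling weights.

\appendices
\section{Construction of the Arrays}\label{app:con}
\subsection{An Arithmetic Lemma}
Let $\mathbb K\subset\mathbb R$ be a totally real number field of degree $g\ge5$, with ring of integers $\mathcal O$. Such fields exist with arbitrarily large $g$: for an odd prime $\varpi$, the field $\mathbb Q(\cos(2\pi/\varpi))$ has degree $(\varpi-1)/2$. Write $x=x^{(1)},\dots,x^{(g)}$ for the conjugates of $x\in\mathbb K$, and $\Tr x$ for their sum. If $x\in\mathcal O$ is nonzero, then $\Tr x\in\mathbb Z$ and $\prod_j|x^{(j)}|\ge1$.

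Let $\omega_1,\dots,\omega_g\in\mathbb K$ be dual, under the trace form, to a $\mathbb Z$-basis of $\mathcal O$. Then $x\mapsto(\Tr(x\omega_i))_{i=1}^g$ maps $\mathcal O$ onto $\mathbb Z^g$, and the matrix $(\omega_i^{(j)})$ is invertible. A fixed integer multiple of each $\omega_i$ lies in $\mathcal O$. The bound on the product of conjugates therefore gives
\begin{equation}\label{eq:sep}
\Big|\sum_im_i\omega_i\Big|\gtrsim\big(\max_i|m_i|\big)^{1-g}\qquad\text{for }\mathbf 0\ne(m_i)\in\mathbb Z^g .
\end{equation}
Constants in this appendix may depend on $\mathbb K$.

\begin{lemma}\label{le:arith}
Let $M$ be a sufficiently large integer and $L=M^{2g-4}$. There is a number $\zeta\asymp M^{2-2g}$ with the following property. If $\by\in\mathbb R^n$ and $z\in\mathbb R$ satisfy
\begin{equation}
\|\by\|\le L,\qquad\big|z-\|\by\|^2\big|\le3,\qquad\langle\omega_iy_l\rangle\le M^{-1}\ \text{ for all }i,l,\qquad\langle\zeta z\rangle\le M^{-3},
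\end{equation}
then $\|\by\|\lesssim1/M$.
\end{lemma}
\begin{IEEEproof}
For each $l$ choose $\alpha_l\in\mathcal O$ such that $\Tr(\alpha_l\omega_i)$ is an integer nearest to $\omega_iy_l$ for every $i$. Then
\[
\Big|\omega_i(\alpha_l-y_l)+\sum_{j\ge2}\omega_i^{(j)}\alpha_l^{(j)}\Big|\le1/M\qquad(1\le i\le g).
\]
Inverting $(\omega_i^{(j)})$, we obtain a constant $C_1$, depending only on the $\omega_i$, with
\begin{equation}\label{eq:near}
|\alpha_l-y_l|\le C_1/M,\qquad|\alpha_l^{(j)}|\le C_1/M\quad(j\ge2).
\end{equation}
It suffices to show that every $\alpha_l$ is zero.

Put $c_1=1/(2C_1\sqrt{ng})$. Minkowski's theorem on linear forms gives a nonzero $\gamma\in\mathcal O$ with $|\gamma^{(j)}|\le c_1M$ for $j\ge2$ and $|\gamma|\lesssim M^{1-g}$. The product of its conjugates is at least $1$ in modulus, so $|\gamma|\asymp M^{1-g}$. Set $\zeta=\gamma^2$, which does not depend on $\by$ or $z$.

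Suppose that some $\alpha_l\ne0$. Then $\varrho=\gamma^2\sum_l\alpha_l^2$ is an element of $\mathcal O$ all of whose conjugates are positive, and $\varrho\lesssim\zeta L^2\asymp M^{2g-6}$. Let $\Delta=\sum_{j\ge2}\varrho^{(j)}$. By \eqref{eq:near} and the choice of $c_1$, we have $\Delta\le1/4$. Since $\prod_j\varrho^{(j)}\ge1$, we also have
\[
\Delta\ge\varrho^{-1/(g-1)}\gtrsim M^{-2}.
\]
Now $\varrho+\Delta=\Tr\varrho$ is an integer, so $\langle\varrho\rangle=\Delta\gtrsim M^{-2}$.

On the other hand, \eqref{eq:near} gives $|z-\sum_l\alpha_l^2|\lesssim L/M$. Hence $|\zeta z-\varrho|\lesssim\zeta L/M\asymp M^{-3}$, and so $\langle\varrho\rangle\lesssim M^{-3}$. This is a contradiction for large $M$.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{th:beam}}\label{app:beam}
By rotation we may take $\bv=\be_d$. Translating the array does not change $|F|$.

\subsubsection{Parameters}
Put $E=ng^2+7g$, and choose $\mathbb K$ with $g$ so large that
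\[
\frac{2ng(g-2)}E>2-\epsilon,\qquad\frac{4g-8}E<\epsilon .
\]
Let $M=\lfloor N^{1/E}\rfloor$, $L=M^{2g-4}$ and $\ell=\lceil(\log_2N)^2\rceil$, and take $\zeta$ from Lemma~\ref{le:arith}. For large $N$,
\begin{equation}\label{eq:par}
L^{-g}\le N^{-(2-\epsilon)/n},\qquad N^{-\epsilon}\le L^{-2},\qquad2^{-\ell}\le N^{-\log_2N}.
\end{equation}

\subsubsection{Positions and Weights}
A \emph{step} is a pair $(\bs,Q)$ consisting of a vector and a positive integer. We use the following steps:
\begin{itemize}
\item in stage $0$, the step $(\be_d/4,\,12L^2)$;
\item in stage $j=1,\dots,g$, the $ng$ transverse steps $(L^{j+1}\omega_i\be_l,\,M)$ with $i\le g$ and $l\le n$, and the axial step $(2\zeta L^{2j+2}\be_d,\,M^3)$.
\end{itemize}
List them as $(\bs_r,Q_r)$, $1\le r<R$. The number $R$ depends only on $n$ and $g$.

Let $m_r$ be a sum of $\ell+1$ independent variables, one uniform on $\{0,\dots,\ell^2Q_r-1\}$ and the other $\ell$ uniform on $\{0,\dots,Q_r-1\}$. It takes the values $0,\dots,P_r-1$, where $P_r=\ell^2Q_r+\ell(Q_r-1)$. Each value has probability at most $1/(\ell^2Q_r)\le(1+1/\ell)/P_r$.

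Since $\prod_{r<R}Q_r=12M^{E-8}$, the number $N_1=\prod_{r<R}P_r$ lies between $M^{E-8}$ and $M^{E-7}$ for large $N$. Put $P_R=\lfloor N/N_1\rfloor$, so that $M^7\le P_R\lesssim M^8$. Let $m_R$ be uniform on $\{0,\dots,P_R-1\}$, and let $\bs_R$ be parallel to $\be_d$, with length $1+\sum_{r<R}P_r\|\bs_r\|$.

Take the $m_r$ to be independent. The antennas are placed at the values of $\sum_{r\le R}m_r\bs_r$, and the weights are the corresponding probabilities. We check below that distinct index tuples give distinct points. There are then $N'=N_1P_R=(1-o(1))N$ antennas, and $0<w_k\le(1+1/\ell)^R/N'$. In the notation \eqref{eq:dir},
\begin{equation}\label{eq:prod}
F(\bxi)=U_{P_R}(\bs_R\cdot\bxi)\prod_{r<R}U_{\ell^2Q_r}(\bs_r\cdot\bxi)\,U_{Q_r}(\bs_r\cdot\bxi)^\ell .
\end{equation}

\subsubsection{Beam Pattern}
Say that $\bxi$ \emph{passes} the step $r<R$ if $\langle\bs_r\cdot\bxi\rangle<1/Q_r$. If it fails some step, then $|U_{Q_r}(\bs_r\cdot\bxi)|\le1/2$ for that step, and $|F(\bxi)|\le2^{-\ell}$.

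Let $\bxi=\kappa(\bu-\bv)$, with $\|\bu\|=1$ and $|\kappa-1|\le L^{-2}$, and suppose that $\bxi$ passes every step. We show by induction that $\|\bxi\|\le L^{-j}$ for $1\le j\le g+1$. Since $\bu$ and $\bv=\be_d$ are unit vectors,
\begin{equation}\label{eq:sphere}
\|\bxi\|^2=-2\kappa\xi_d,\qquad\text{and in particular}\quad|\xi_d|\le\|\bxi\|^2 .
\end{equation}
As $|\xi_d/4|\le3/4$, passing stage $0$ forces $|\xi_d|<1/(3L^2)$. By \eqref{eq:sphere}, $\|\bxi\|\le L^{-1}$.

Now suppose that $\|\bxi\|\le L^{-j}$, with $1\le j\le g$. Put $\by=L^{j+1}\bxi'$ and $z=-2L^{2j+2}\xi_d$. Then $\|\by\|\le L$, and \eqref{eq:sphere} gives
\[
\big|z-\|\by\|^2\big|=L^{2j+2}\big|(\kappa^{-1}-1)\|\bxi\|^2+\xi_d^2\big|\le2+L^{2-2j}\le3 .
\]
Passing stage $j$ supplies the other hypotheses of Lemma~\ref{le:arith}. Hence $\|\bxi'\|\lesssim M^{-1}L^{-j-1}$. Since $|\xi_d|\le\|\bxi\|/2$, we get $\|\bxi\|\le2\|\bxi'\|\le L^{-j-1}$ for large $M$. This completes the induction.

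It follows that $\|\bu-\bv\|<L^{-g}$, which with \eqref{eq:par} proves \eqref{eq:beam}. The set $\{\|\bu-\bv\|\le t\}$ has $\sigma$-measure at most $t^n/2$, and $|F|\le1$. Therefore
\[
\Dir_\kappa(\bw)^{-1}\le\tfrac12N^{-2+\epsilon}+4^{-\ell}\le N^{-2+\epsilon}.
\]

\subsubsection{Spacing and Diameter}
Consider two distinct index tuples. Suppose first that they differ in a step parallel to $\be_l$ with $l\le n$, and let $j$ be the last stage in which this happens. By \eqref{eq:sep}, stage $j$ contributes $\gtrsim L^{j+1}(\ell^2M)^{1-g}$ to the difference of their $l$th coordinates. The earlier stages contribute $\lesssim L^j\ell^2M$. The ratio of these bounds is $M^{g-4}\ell^{-2g}\to\infty$, so the two points are more than $1$ apart.

Otherwise the tuples differ only in steps parallel to $\be_d$. Stage $0$ has extent $\lesssim\ell^2L^2$, whereas the axial step of stage $1$ has length $\asymp L^2M^{2g-6}$. After that, each axial step is $L^2$ times longer than the preceding one, which is used only $O(\ell^2M^3)$ times. So every axial step after the first, including $\bs_R$, exceeds the total extent of the earlier ones by at least $1$. The two points are thus at least $1/4$ apart.

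Finally, $\sum_{r<R}P_r\|\bs_r\|\lesssim\ell^2ML^{2g+1}$. The diameter is therefore $\lesssim\ell^2M^9L^{2g+1}=\ell^2M^{4g^2-6g+5}$, which is at most $N^{4/n}$ for large $N$. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{th:fim}}\label{app:fim}
Use the array of Theorem~\ref{th:beam}, with $\epsilon/2$ in place of $\epsilon$. At each frequency, any linear combination of the derivatives of \eqref{eq:mean} is a vector $\bb$ with entries $b_k=\Lambda(\bx_k)e(\kappa\,\bx_k\cdot\bv)$, where $\Lambda$ is a complex affine function. By \eqref{eq:fim}, it suffices to prove that
\begin{equation}\label{eq:goal}
\bb^\HH(\bI+\eta^{-1}\bC_\kappa)^{-1}\bb\ge(1-o(1))\|\bb\|^2,
\end{equation}
uniformly in $\Lambda$, $\kappa$ and $\eta$.

In terms of the indices, write $\Lambda=\Lambda_0+\sum_{r\le R}\Lambda_r(m_r-\mu_r)$, where $\mu_r=(P_r-1)/2$. Put $\Phi=|\Lambda_0|+\sum_r|\Lambda_r|\mu_r$, so that $|\Lambda(\bx_k)|\le\Phi$. Summing over all index tuples gives
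\begin{equation}\label{eq:bnorm}
\|\bb\|^2=N'\Big(|\Lambda_0|^2+\sum_r|\Lambda_r|^2\,\frac{P_r^2-1}{12}\Big)\ge\frac{N'\Phi^2}{3(R+1)} .
\end{equation}
Define $h_k=N'w_kb_k$. Since $\sum_k(N'w_k-1)^2=N'^2\|\bw\|^2-N'=o(N')$, inequality \eqref{eq:bnorm} gives $\|\bh-\bb\|=o(\|\bb\|)$.

Next, with $\bxi=\kappa(\bu-\bv)$,
\[
|\ba_\kappa(\bu)^\HH\bh|=N'\Big|\sum_kw_k\Lambda(\bx_k)e(-\bx_k\cdot\bxi)\Big|\le N\Phi .
\]
The sum is an expectation over the independent uniform variables that make up the $m_r$. Split $\Lambda$ into its constant term and one centered term for each of these variables. The maximum moduli of the terms add up to $\Phi$, and the expectation for each term factorizes. If $\bxi$ fails step $r$, then each of these products contains at least $\ell-1$ factors $U_{Q_r}(-\bs_r\cdot\bxi)$. The sum then has modulus at most $2^{1-\ell}\Phi$.

The directions that pass every step have measure at most $N^{-2+\epsilon/2}$. Using \eqref{eq:bnorm} again, we obtain
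\[
\bh^\HH\bC_\kappa\bh\lesssim N^{\epsilon/2}\Phi^2\lesssim N^{-1+\epsilon/2}\|\bb\|^2=o(\eta\|\bb\|^2).
\]
Now \eqref{eq:goal} follows from the Cauchy--Schwarz inequality:
\[
\bb^\HH(\bI+\eta^{-1}\bC_\kappa)^{-1}\bb\ge\frac{|\bh^\HH\bb|^2}{\|\bh\|^2+\eta^{-1}\bh^\HH\bC_\kappa\bh}.
\]
The statement for the EFIM follows by minimizing the quadratic forms over the other parameters. \hfill$\blacksquare$

\section{Proofs of the Upper Bounds}
\subsection{A Test Measure}
Take $\bv=\be_d$, and put
\[
b=n/2,\qquad p=b/2.05,\qquad q=b-p,
\]
so that $0<p<q<1$ and $p<1/2$. Under $\sigma$, the variable $Y=(1-\bu\cdot\bv)/2$ has the law $\mathrm{Beta}(b,b)$. Let $\nu$ be the probability measure on the sphere that is invariant under the isometries fixing $\bv$ and gives $Y$ the law $\mathrm{Beta}(p,q)$. Define
\[
\chi(z)=\exp(-\ii\pi p/2)\,\mathbb E_\nu\exp(\ii zY),\qquad\Gamma_0(\bx)=\int\exp(\ii\,\bx\cdot(\bu-\bv))\,d\nu(\bu).
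\]
The next lemma is a form of a classical product formula for Kummer functions \cite{burchnall}.

\begin{lemma}\label{le:prod}
With $z_\pm=\|\bx\|\pm x_d$, we have $\Gamma_0(\bx)=\overline{\chi(z_+)}\,\chi(z_-)$.
\end{lemma}
\begin{IEEEproof}
Put $A=-\ii z_+$ and $B=\ii z_-$, so that $A+B=-2\ii x_d$ and $AB=\|\bx'\|^2$. Write $(b)_r$ for the rising factorial. Averaging over $\bu'$, which has squared length $4Y(1-Y)$, gives
\[
\Gamma_0(\bx)=\mathbb E_\nu\Big[\exp((A+B)Y)\sum_{r\ge0}\frac{(-AB\,Y(1-Y))^r}{r!\,(b)_r}\Big].
\]
We use $\mathbb E_\nu[Y^m(1-Y)^r]=(p)_m(q)_r/(b)_{m+r}$. The coefficient of $A^jB^k/(j!\,k!)$ on the right is then
\[
\frac{(p)_{j+k}}{(b)_{j+k}}\sum_{r\ge0}\frac{(-j)_r(-k)_r(q)_r}{r!\,(b)_r(1-p-j-k)_r}
=\frac{(p)_{j+k}}{(b)_{j+k}}\cdot\frac{(b+k)_j(p)_j}{(b)_j(p+k)_j}=\frac{(p)_j(p)_k}{(b)_j(b)_k},
\]
where the sum is evaluated by the Pfaff--Saalsch\"utz identity \cite[Thm.~2.2.6]{aar}. Hence $\Gamma_0(\bx)=\mathbb E_\nu\exp(AY)\cdot\mathbb E_\nu\exp(BY)$, as claimed.
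\end{IEEEproof}

\begin{lemma}\label{le:pos}
We have $\Re\chi(z)>0$ for all $z\ge0$, and $z^p\chi(z)$ tends to a positive limit as $z\to\infty$.
\end{lemma}
\begin{IEEEproof}
Let $z_0=\pi(1+p)/2$. For $0\le z\le z_0$ we have $|zY-\pi p/2|<\pi/2$ almost surely, so $\Re\chi(z)>0$.

For $z>0$, deform the interval $[0,1]$ in the beta integral to the two vertical rays above $0$ and $1$. This gives
\[
\frac{\Gamma(p)\Gamma(q)}{\Gamma(b)}\chi(z)=\int_0^\infty\exp(-zt)\,t^{p-1}(1-\ii t)^{q-1}dt+\mathcal R(z),\qquad|\mathcal R(z)|\le\Gamma(q)z^{-q},
\]
where we used $|1+\ii t|^{p-1}\le1$ on the second ray. The limit follows because $q>p$.

Taylor's theorem gives $\Re(1-\ii t)^{q-1}\ge1-(1-q)(2-q)t^2/2$. So the real part of the right side is at least
\begin{equation}\label{eq:bracket}
\Gamma(p)z^{-p}\Big[1-\frac K{z^2}-\frac{\Gamma(q)}{\Gamma(p)}z^{p-q}\Big],\qquad K=\tfrac12p(p+1)(1-q)(2-q).
\end{equation}
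The bracket increases with $z$, so it is enough to check that it is positive at $z_0$. The digamma function $\Psi$ is concave, and therefore
\[
\frac{\Gamma(q)}{\Gamma(p)}z_0^{p-q}\le T:=\exp\big(-(q-p)(\ln z_0-\Psi(b/2))\big).
\]
The two cases have the following values.
\[
\begin{array}{c|cccc|cc}
n&p&q-p&z_0&\Psi(b/2)&K/z_0^2&T\\\hline
1&10/41&1/82&1.9539\ldots&-4.2274\ldots&<0.052&<0.943\\
2&20/41&1/41&2.3370\ldots&-1.9635\ldots&<0.049&<0.934
\end{array}
\]
In both cases $K/z_0^2+T<1$, so \eqref{eq:bracket} is positive for $z\ge z_0$.
\end{IEEEproof}

Put $\rho(\bx)=(1+z_+)(1+z_-)=1+2\|\bx\|+\|\bx'\|^2$. This function is even and satisfies
\begin{equation}\label{eq:quasi}
\rho(\bx+\by)\le2\rho(\bx)+2\rho(\by).
\end{equation}

\begin{lemma}\label{le:kernel}
There is a real function $\phi$ on the sphere, with $|\phi|\le1$, such that
\[
\Gamma_1(\bx)=\int e(\bx\cdot(\bu-\bv))\,\phi(\bu)\,d\nu(\bu)
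\]
satisfies $\rho(\bx)^{-p}\lesssim\Re\Gamma_1(\bx)\le|\Gamma_1(\bx)|\lesssim\rho(\bx)^{-p}$ for all $\bx\in\mathbb R^d$.
\end{lemma}
\begin{IEEEproof}
By Lemma~\ref{le:pos} and continuity, $|\chi(z)|\asymp(1+z)^{-p}$ for $z\ge0$. Moreover, $|\arg\chi(z)|$ is bounded by a constant less than $\pi/2$ and tends to $0$ as $z\to\infty$. Since $\max(z_+,z_-)\ge\|\bx\|$, Lemma~\ref{le:prod} shows that $|\Gamma_0|\lesssim\rho^{-p}$ everywhere, and that $\Re\Gamma_0\gtrsim\rho^{-p}$ outside some ball of radius $R_0$ about the origin.

Let $\bar\Gamma(\bx)$ be the average of $\Gamma_0$ over the ball of radius $R_1\ge2R_0+1$ centered at $\bx$. If $\|\bx\|\le R_1+R_0$, then
\[
\Re\bar\Gamma(\bx)\ge c_2R_1^{-2p}-(R_0/R_1)^d,
\]
with $c_2>0$ independent of $R_1$. Because $2p<d$, we can fix $R_1$ so that the right side is positive. If $\|\bx\|>R_1+R_0$, the ball avoids the exceptional region, and \eqref{eq:quasi} gives $\Re\bar\Gamma(\bx)\gtrsim\rho(\bx)^{-p}$. The bound $|\bar\Gamma|\lesssim\rho^{-p}$ also follows from \eqref{eq:quasi}.

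Take $\Gamma_1(\bx)=\bar\Gamma(2\pi\bx)$. Then $\phi(\bu)$ is the average of $\cos(\by\cdot(\bu-\bv))$ over $\|\by\|\le R_1$.
\end{IEEEproof}

\subsection{Proofs of Theorems \ref{th:conv} and \ref{th:loss}}\label{app:conv}
By rescaling and rotating the array we may assume that $\kappa=1$ and $\bv=\be_d$. Write $\Dir=\Dir_1(\bw)$.

Let $(\pi_j)_{j=1}^N$ be a probability vector that minimizes the energy $\sum_{j,k}\pi_j\pi_k\Re\Gamma_1(\bx_k-\bx_j)$, and let $\mathcal E$ be the minimum. All terms are nonnegative by Lemma~\ref{le:kernel}, so the diagonal terms give $\mathcal E\gtrsim1/N$.

Put $V_k=\sum_j\pi_j\Gamma_1(\bx_k-\bx_j)$. The first-order conditions for the minimum say that $\Re V_k\ge\mathcal E$ for all $k$, with equality when $\pi_k>0$. For any $k$, choose $i$ with $\pi_i>0$ so as to minimize $\rho(\bx_k-\bx_i)$. By \eqref{eq:quasi}, $\rho(\bx_i-\bx_j)\le4\rho(\bx_k-\bx_j)$ whenever $\pi_j>0$. Lemma~\ref{le:kernel} then gives $|V_k|\lesssim\Re V_i$. Thus, for some constant $C_2$,
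\begin{equation}\label{eq:pot}
\mathcal E\le\Re V_k\le|V_k|\le C_2\mathcal E\qquad(1\le k\le N).
\end{equation}

Suppose that $\sum_kw_k=1$ and $\|\bw\|_1\le1+\delta_0$. Since $|w-|w||^2=2|w|(|w|-\Re w)$, the Cauchy--Schwarz inequality gives $\sum_k|w_k-|w_k||\le\sqrt{2\delta_0(1+\delta_0)}$. Fix $\delta_0\le1/2$ so small that this is at most $1/(2C_2)$. Then \eqref{eq:pot} and the definition of $\Gamma_1$ give
\begin{equation}\label{eq:lower}
\frac1N\lesssim\frac{\mathcal E}2\le\Re\sum_kw_kV_k\le\int|F(\bu-\bv)|\,d\nu(\bu).
\end{equation}

The density $d\nu/d\sigma$ is a constant multiple of $Y^{-q}(1-Y)^{-p}$. For $0<t<1$ we therefore have
\[
\nu(Y\le t)\lesssim t^p,\qquad\int_{Y>t}\Big(\frac{d\nu}{d\sigma}\Big)^2d\sigma\lesssim\int_t^1y^{p-q-1}(1-y)^{q-p-1}dy\lesssim t^{p-q}.
\]
Using $|F|\le2$ on $\{Y\le t\}$, and the Cauchy--Schwarz inequality on the complement, we bound the right side of \eqref{eq:lower} by $O(t^p+\Dir^{-1/2}t^{(p-q)/2})$. We may assume that $\Dir>1$. The choice $t=\Dir^{-1/b}$ gives $1/N\lesssim\Dir^{-p/b}$, that is, $\Dir\le C_0N^{2.05}$. This proves Theorem~\ref{th:conv}.

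For Theorem~\ref{th:loss}, take $\delta=\min(\delta_0,1/(2C_0))$, and suppose that $G_\kappa>(1-\delta)N/\eta$. The maximizing weights in \eqref{eq:gain} satisfy
\[
\|\bw\|_1^2\le N\|\bw\|^2<(1-\delta)^{-1}\le(1+\delta)^2 .
\]
Theorem~\ref{th:conv} applies, and gives $N/(2\eta)<G_\kappa\le\Dir_\kappa(\bw)\le C_0N^{2.05}$. Hence $\eta>\delta N^{-1.05}$. The statement about distance information follows from \eqref{eq:range}. \hfill$\blacksquare$

\subsection{Proof of Proposition \ref{pr:lin}}\label{app:lin}
We use the Blaschke product that is classical in M\"untz approximation. Under $\sigma$, the component of $\bu$ along the array axis has density at least $1/\pi$ on $[-1,1]$. This interval contains a unit interval with one endpoint at the corresponding component of $\bv$. Hence there are real numbers $y_k$ such that $f(s)=\sum_kw_k\exp(\ii y_ks)$ satisfies $\int_0^1|f|^2\le\pi/\Dir_\kappa(\bw)$.

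Let $h=\ln(1/\eta)$, and define $B$ and $\varphi$ by
\[
B(y)=\prod_{k=1}^N\frac{y-y_k-\ii h/2}{y-y_k+\ii h/2},\qquad1-B(y)=\int_0^\infty\varphi(s)\exp(\ii ys)\,ds\quad(\Im y\ge0).
\]
Letting $y\to\infty$ shows that $\varphi(0)=Nh$. On the real line $|B|=1$, so $|1-B|^2=2\Re(1-B)$. Plancherel's theorem and Fourier inversion at $s=0$ then give $\int|\varphi|^2=Nh$.

Since $B(y_k+\ii h/2)=0$, we have
\[
1=\int_0^1\varphi(s)\big[\exp(-hs/2)-\exp(-h+hs/2)\big]\exp(\ii y_ks)\,ds+\sqrt\eta\int_0^\infty\varphi(s)\exp(-h|s-1|/2+\ii y_ks)\,ds .
\]
The bracket lies in $[0,1]$. The last integral has modulus at most $2$, because $\exp(-h|s|/2)$ is the characteristic function of a probability law and $|1-B|\le2$ on $\mathbb R$. Multiply by $w_k$, sum over $k$, and apply the Cauchy--Schwarz inequality:
\[
1\le\sqrt{\pi Nh/\Dir_\kappa(\bw)}+2\sqrt{N\eta}\,\|\bw\|\le\sqrt{N(\pi h+4)}\,\sqrt{\Dir_\kappa(\bw)^{-1}+\eta\|\bw\|^2}.
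\]
The proposition follows from \eqref{eq:gain}. \hfill$\blacksquare$

\end{document}
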